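\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\chap}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\nopagebreak}
\newcommand{\subh}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}
\newenvironment{stat}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{note}[1]{\par\medskip\noindent\textit{#1.}\ }{\par\medskip}

\begin{document}

\title[Weakly commuting groups of odd order]{Weakly Commuting Groups of Odd Order:\\ The Nilpotency Conjecture for Large Primes}
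\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this paper we study the group
$$G(H,K;f)=\la H,K\mid [h,f(h)]=1\ \text{for all}\ h\in H\ra,$$
where $H$ and $K$ are finite groups of the same order $n$, and $f:H\to K$ is an arbitrary bijection with $f(1)=1$. Oliveira and Sidki conjectured that this group is nilpotent whenever $H$ and $K$ are nilpotent \cite[Conjecture 1]{OS}. We prove the conjecture for all groups of order $p^k$ with $p>4k^2$. More generally, we prove it when $n$ is a product of such prime powers.

Sidki showed in 1980 that $G(H,K;f)$ is finite, of order at most $ne^{n-1}$, and that the conjectured statement holds when $f$ is an isomorphism \cite{S}. A general $f$ does not respect subgroups, so there is no evident induction. For general $f$ the conjecture was checked by computer for the elementary abelian groups of orders $8$, $16$ and $27$, and the largest metabelian quotient was shown to be nilpotent when $H$ and $K$ are abelian \cite{OS}.

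In Chapter 0 we replace the bijection by a probability distribution, which does pass to quotients and to Sylow subgroups. In Chapter I we use a random walk to lower Sidki's bound to $n^{O(\log n)}$ for every odd $n$. In Chapter II we treat abelian groups by commutator relations. In Chapters III and IV we examine the possible minimal counterexamples. Chapter III is where the classification of finite simple groups enters. In Chapter V we finish the proof and give an example for the prime $3$.

We do not settle the whole conjecture. It remains open in general for even $n$, and for primes that are small compared with $k$. The theorems are collected in Chapter VI, which can be read first.

\chap{CHAPTER 0.\quad Definition of a Coupled Pair}

\begin{note}{Notation}
$x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

$A_p$ is the Sylow $p$-subgroup of a finite nilpotent group $A$.

All random variables take finitely many values.
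\end{note}

\begin{note}{Definition} \underline{Coupled pair, coupling}

Two finite subgroups $A,B$ of a group are \emph{coupled} if there is a random pair $(a,b)\in A\times B$ such that $a$ is uniformly distributed on $A$, $b$ is uniformly distributed on $B$, and $ab=ba$ always. We call $(a,b)$ a \emph{coupling}.
\end{note}

\begin{stat}{Lemma 0.1}
\begin{enumerate}
\item[(i)] $H$ and $K$ are coupled subgroups of $G(H,K;f)$.
\item[(ii)] The images of a coupled pair under a homomorphism are coupled.
\item[(iii)] If $A,B$ are nilpotent and coupled, then $A_p,B_q$ are coupled for all primes $p,q$.
\end{enumerate}
\end{stat}

\begin{proof}
The group $G(H,K;f)$ maps onto $H\times K$, so $H$ and $K$ embed in it. For (i), take $(h,f(h))$ with $h$ uniform. A surjective homomorphism of finite groups carries the uniform distribution to the uniform distribution, which gives (ii). It also gives (iii), because the component of $a$ in $A_p$ is a power of $a$, and the component of $b$ in $B_q$ is a power of $b$.
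\end{proof}

\begin{stat}{Lemma 0.2}
Let $A,B$ be finite nilpotent subgroups of a group. If every $\la A_p,B_q\ra$ is nilpotent of class at most $c$, then so is $\la A,B\ra$.
\end{stat}

\begin{proof}
In a nilpotent group, elements of coprime finite orders commute. Thus $[A_p,B_q]=1$ for $p\ne q$. So the subgroups $\la A_p,B_p\ra$ commute with each other, and they generate $\la A,B\ra$.
\end{proof}

\begin{stat}{Lemma 0.3}
If $A,B$ are coupled, $B$ is a $q$-group and $q>|A|$, then $[A,B]=1$.
\end{stat}

\begin{proof}
For $x\in A$ we have $|C_B(x)|/|B|=\Pb(b\in C_B(x))\ge\Pb(a=x)=1/|A|>1/q$. A proper subgroup of $B$ has index at least $q$, so $C_B(x)=B$.
\end{proof}

\chap{CHAPTER I.\quad A Bound for the Order}

\subh{\S1. A measure of dependence}

\begin{note}{Definition} \underline{$\delta(g\mid Z)$}

Let $g$ be uniform on a finite set $C$, and let $Z$ be a random variable. Put $\varphi_Z(x)=|C|\,\Pb(g=x\mid Z)$ for $x\in C$, and
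$$\delta(g\mid Z)=\E\ \frac1{|C|}\sum_{x\in C}\bigl(\varphi_Z(x)-1\bigr)^2 .$$
\end{note}

This is the usual chi-square information. We write $\Ent$ for Shannon entropy, and
$$I(g;Z)=\Ent(Z)-\Ent(Z\mid g)=\E\log\varphi_Z(g)$$
for mutual information. The following properties are standard.

\begin{stat}{Lemma I.1}
\begin{enumerate}
\item[(i)] $\delta(g\mid Z)\le|C|-1$ and $I(g;Z)\le\log(1+\delta(g\mid Z))$.
\item[(ii)] If $Z$ is a function of $Z'$, then $\delta(g\mid Z)\le\delta(g\mid Z')$.
\item[(iii)] Let $c$ be uniform on a finite set $C'$, and conditionally independent of $Z$ given $g$. Then $\delta(c\mid Z)\le\delta(g\mid Z)$.
\end{enumerate}
\end{stat}

\begin{proof}
We have $1+\delta(g\mid Z)=\E\,\varphi_Z(g)$. So (i) follows from $\varphi_Z\le|C|$ and the concavity of $\log$. For (ii), use $\varphi_Z(x)=\E(\varphi_{Z'}(x)\mid Z)$ and the convexity of the square. In (iii),
$$|C'|\,\Pb(c=y\mid Z)=\sum_{x\in C}\Pb(g=x\mid c=y)\,\varphi_Z(x).$$
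We apply convexity again and average over $y\in C'$.
\end{proof}

The next lemma is where the oddness of the order is used.

\begin{stat}{Lemma I.2}
Let $p\ge3$, and let $C$ be a finite group whose order has no prime divisor less than $p$. Let $C$ act on the right on a set $\Omega$. Let $\omega\in\Omega$, $g\in C$ and $i\in\{1,\dots,p-1\}$ be independent random variables, with $g$ and $i$ uniform. Then $g^i$ is uniform, and
$$\delta(g^i\mid\omega g)=\frac{\delta(g\mid\omega g)}{p-1}.$$
\end{stat}

\begin{proof}
For $e$ prime to $|C|$, the map $x\mapsto x^e$ is a permutation of $C$. Thus $g^i$ is uniform. For $1\le j\le p-1$, let $j'$ be an inverse of $j$ modulo $|C|$. If $j\ne l$, then $j'-l'$ is prime to $|C|$, since $jl(j'-l')\equiv l-j$.

Put $\eta=\omega g$. Let $\mu$ and $\bar\mu$ be the distributions of $\omega$ and $\eta$. Then $\bar\mu$ is obtained by averaging $\mu$ over each $C$-orbit. The function $F=\mu/\bar\mu-1$, defined on the support of $\bar\mu$, therefore has mean zero on each orbit. We have
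$$|C|\,\Pb(g=x\mid\eta)-1=F(\eta x^{-1}),\qquad
|C|\,\Pb(g^i=x\mid\eta)-1=\frac1{p-1}\sum_{j=1}^{p-1}F(\eta x^{-j'}).$$

Now let $x$ be uniform on $C$ and independent of $\eta$. Since $\bar\mu$ is $C$-invariant, the pair $(\eta x^{-j'},x)$ is distributed as $(\eta,x)$. Thus
$$\E\,F(\eta x^{-j'})^2=\E\,F(\eta)^2=\delta(g\mid\eta).$$
For $j\ne l$ the element $x^{j'-l'}$ is uniform, so
$$\E\,F(\eta x^{-j'})F(\eta x^{-l'})=\E\,F(\eta)F(\eta x^{j'-l'})=0 .$$
Hence $\delta(g^i\mid\eta)$ is the squared norm of an average of $p-1$ orthogonal functions, each of squared norm $\delta(g\mid\eta)$.
\end{proof}

\subh{\S2. The alternating walk}

In this section $A,B$ are coupled, $X=\la A,B\ra$, and $|A||B|$ has no prime divisor less than $p$, where $p\ge3$. We do not assume that $A$ and $B$ are nilpotent.

\begin{note}{Notation}
$\Omega$ is the set of right cosets of $B$ in $X$, and $\omega_0=B$.

$C_m=A$ for odd $m$, and $C_m=B$ for even $m$.

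$g_1,g_2,\dots$ are independent, and $g_m$ is uniform on $C_m$.

$\omega_m=\omega_{m-1}g_m$ and $\delta_m=\delta(g_m\mid\omega_m)$.
\end{note}

We shall move a factor across a letter of the word $g_1g_2\cdots$ with which it commutes. Rewriting of this kind underlies Sidki's finiteness theorem, which follows Sanov's argument for groups of exponent $4$ (see \cite{S}, \cite{OS}). Here the factor is chosen at random.

\begin{stat}{Lemma I.3}
$\delta_{m+1}\le\delta_m/(p-1)$ for every $m\ge1$.
\end{stat}

\begin{proof}
Let $i$ be uniform on $\{1,\dots,p-1\}$ and independent of the walk, and put $w=g_m^i$. Given $w$, choose $c\in C_{m+1}$ according to the coupling, conditionally independently of everything else. Then $c$ is uniform and commutes with $w$. Since $g_m$ is a power of $w$, the element $c$ commutes with $g_m$.

Put $\omega'=\omega_{m-1}c$ and $g'=c^{-1}g_{m+1}$. Then
$$\omega'g_mg'=\omega_{m+1}.$$
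The distribution of $\omega_{m-1}$ is invariant under $C_{m-1}=C_{m+1}$. (For $m=1$ this says that $B$ fixes $\omega_0$.) So, given $(g_m,c)$, the variables $\omega'$ and $g'$ are independent and are distributed as $\omega_{m-1}$ and $g_{m+1}$. It follows that $(g',\omega_{m+1})$ is distributed as $(g_{m+1},\omega_{m+1})$. Thus
$$\delta_{m+1}=\delta(g'\mid\omega_{m+1})\le\delta(g'\mid\omega_m,g_{m+1})=\delta(c\mid\omega_m)\le\delta(w\mid\omega_m)=\frac{\delta_m}{p-1}.$$
The two inequalities are Lemma I.1(ii) and (iii). The middle equality holds because $g_{m+1}$ is independent of $(c,\omega_m)$, and $c\mapsto g'$ is a bijection for fixed $g_{m+1}$. The last equality is Lemma I.2.
\end{proof}

\begin{stat}{Proposition I.4}
$X$ is finite, and
$$|X:B|\le M:=\prod_{j=0}^\infty\Bigl(1+\frac{|A|-1}{(p-1)^j}\Bigr).$$
\end{stat}

\begin{proof}
By Lemmas I.1(i) and I.3, $\delta_m\le(|A|-1)/(p-1)^{m-1}$. As in \cite{KV}, an increment of entropy is a mutual information: since $\Ent(\omega_m\mid g_m)=\Ent(\omega_{m-1})$,
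$$\Ent(\omega_m)-\Ent(\omega_{m-1})=I(g_m;\omega_m)\le\log(1+\delta_m).$$
Thus $\Ent(\omega_m)\le\log M$ for all $m$. Let $\mu_m\in\ell^2(\Omega)$ be the distribution of $\omega_m$. By Jensen's inequality, $\|\mu_m\|^2\ge e^{-\Ent(\omega_m)}\ge1/M$.

The vector $\mu_m$ is the orthogonal projection of $\mu_{m-1}$ to the $C_m$-invariant vectors. By von Neumann's theorem on alternating projections, $\mu_m$ converges in norm to the projection of $\mu_0$ to the $X$-invariant vectors. This projection is $0$ if $\Omega$ is infinite, and has squared norm $1/|\Omega|$ otherwise. Hence $|\Omega|\le M$.
\end{proof}

\begin{stat}{Corollary I.5}
If $|A|\le p^k$, where $k\ge3$ and $p>4k^2$, then $|X:B|<3p^{k(k+1)/2}$.
\end{stat}

\begin{proof}
Put $\theta=p/(p-1)$. Then $\theta^{k(k+1)/2}\le e^{k^2/(p-1)}\le e^{1/4}$. For $j\le k$, the $j$-th factor of $M$ is at most $p^{k-j}\theta^j(1+p^{j-k})$. The product of the remaining factors is at most $\exp(\theta^k/(p-2))$. Since $p\ge37$,
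$$M\le2p^{k(k+1)/2}\exp\Bigl(\frac14+\frac1{p-1}+\frac2{p-2}\Bigr)<3p^{k(k+1)/2}.$$
\end{proof}

\chap{CHAPTER II.\quad Abelian Pairs}

In this chapter $A$ and $B$ are finite abelian subgroups generating a group $X$.

\subh{\S1. Relations}

\begin{note}{Definition} \underline{$S_y$}

For $y\in B$, let $S_y=\{a\in A\mid[a,a^y]=1\}$. This set is closed under taking powers.
\end{note}

The first lemma is taken from \cite[Section 4]{OS}. We include its short proof.

\begin{stat}{Lemma II.1}
If $a$, $c$ and $ac$ lie in $S_y$, then $\la a,c,a^y,c^y\ra$ has class at most $2$, $[a,c^y]=[a^y,c]$, and $\la a,c\ra\subseteq S_y$.
\end{stat}

\begin{proof}
The subgroups $P=\la a,c^y\ra$ and $Q=\la c,a^y\ra$ commute elementwise. Thus
$$[a^ic^j,(a^ic^j)^y]=[a^i,(c^y)^j]\,[c^j,(a^y)^i].$$
For $i=j=1$ we get $[a,c^y]=[a^y,c]$. This element lies in $P\cap Q$, so it is central in $PQ$, and $PQ$ has class at most $2$. The right-hand side above is now $([a,c^y][c,a^y])^{ij}=1$.
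\end{proof}

\begin{stat}{Lemma II.2}
Let $(a_i,b_i)\in A\times B$, $i\in J$, be commuting pairs. Let $y\in\la b_i,b_j\ra$ for all $i\ne j$. If $a_j\in\la a_i\mid i\ne j\ra$, then $a_j\in S_y$.
\end{stat}

\begin{proof}
For $i\ne j$ write $y=b_j^sb_i^t$. Then $[a_i,a_j^y]=[a_i,a_j^{b_i^t}]=[a_i,a_j]^{b_i^t}=1$. So $a_j^y$ centralizes $\la a_i\mid i\ne j\ra$, which contains $a_j$.
\end{proof}

\begin{stat}{Lemma II.3}
Let $|A|$ and $|B|$ be odd. If $[a,a^b]=[b,b^a]=1$ for all $a\in A$ and $b\in B$, then $X$ has class at most $2$.
\end{stat}

\begin{proof}
Take $a,c\in A$ and $y\in B$, and put $t=[a,c^y]$. By Lemma II.1, $t=[a^y,c]$ and $\la a,c,a^y,c^y\ra$ has class at most $2$. In particular, $t$ has odd order.

The element $c^{-1}c^y=(y^{-1})^cy$ commutes with both $c$ and $y$. Hence $c^{y^2}=c^{-1}(c^y)^2$, and
$$t^y=[a^y,c^{-1}(c^y)^2]=[a^y,c]^{-1}=t^{-1}.$$
Since $y$ has odd order, $t=t^{-1}$, and so $t=1$.

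Thus the subgroups $A^y$, $y\in B$, commute with each other. The abelian group they generate is normalized by $A$ and by $B$, so it is the normal closure $A^X$. In the same way $B^X$ is abelian. The subgroup $A^X\cap B^X$ is then central, and it contains $X'=[A,B]$.
\end{proof}

\subh{\S2. Counting}

\begin{stat}{Proposition II.4}
Let $A$ be an abelian $p$-group and $B$ an abelian $q$-group, each generated by $k\ge1$ elements. Let $p,q\ge k+3$, where $p=q$ is allowed. If $A,B$ are coupled, then $X$ has class at most $2$.
\end{stat}

\begin{proof}
By Lemma II.3 and symmetry, it is enough to show that $S_y=A$ for each $y\in B$.

Let $b$ be uniform on $B$, and put $b_i=by^i$ for $0\le i<q$. Choose $a_i$ so that $(a_i,b_i)$ is distributed as the coupling. We have $y\in\la b_i,b_j\ra$ for $i\ne j$. Consider those $a_j$ which do not lie in $\la a_i\mid i\ne j\ra$. They form a minimal generating set of a subgroup of $A$. By Burnside's basis theorem there are at most $k$ of them. All the other $a_j$ lie in $S_y$, by Lemma II.2. Each $a_j$ is uniform, so
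$$|S_y|/|A|\ge1-k/q\ge3/(k+3)\ge3/p.$$

Let $c\in A$. By averaging over $a\in A$, we find $a$ and $0\le r<s<t<p$ such that $u=ac^r$, $v=ac^s$ and $w=ac^t$ all lie in $S_y$. We have $u^{s-t}v^{t-r}=w^{s-r}$, and the three exponents are prime to $p$. By Lemma II.1, $S_y$ contains $\la u,v\ra$, and hence $c$.
\end{proof}

For elementary abelian groups we can count more closely.

\begin{stat}{Proposition II.5}
Let $p$ be odd, and let $A,B$ be elementary abelian of order $p^k$, with $k\le p$. Let $f:A\to B$ be a bijection such that $f(1)=1$ and $[a,f(a)]=1$ for all $a$. Then $X$ has class at most $2$.
\end{stat}

\begin{proof}
Consider the projective spaces of $A$ and $B$, whose points are the subgroups of order $p$. The pairs $(\la a\ra,\la f(a)\ra)$, $a\ne1$, are the edges of a $(p-1)$-regular bipartite multigraph. By K\"onig's theorem it has a perfect matching. So there is a bijection $\psi$ from the points of $B$ to the points of $A$ under which corresponding subgroups commute (compare \cite{OS}).

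Fix $y\in B$, $y\ne1$, and regard $S_y$ as a set of points. It contains $\psi(\la y\ra)$. Let $\lambda$ be the number of lines through a point.

Let $L$ be a line through $\la y\ra$. The $p+1>k$ points of $\psi(L)$ are linearly dependent. A minimal dependent subset has at least three points, each lying in the span of the others. By Lemma II.2 they belong to $S_y$. At least two of them differ from $\psi(\la y\ra)$. Letting $L$ vary, we see that $S_y$ has at least $2\lambda+1$ points.

If a point lay outside $S_y$, some line through it would contain three points of $S_y$. These can be written as $\la a\ra,\la c\ra,\la ac\ra$, and by Lemma II.1 the whole line would lie in $S_y$. Thus $S_y=A$. The same holds with $A$ and $B$ interchanged, and Lemma II.3 applies.
\end{proof}

\chap{CHAPTER III.\quad Automorphisms of Groups of Order Less Than $r^r$}

\begin{stat}{Lemma III.1}
Let $r\ne\ell$ be primes. Let an $r$-group $R$ act faithfully on an elementary abelian $\ell$-group $N$ with $|N|<r^r$. Then $R$ is abelian.
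\end{stat}

\begin{proof}
Suppose not. By Maschke's theorem, $R$ induces a nonabelian group $\bar R$ on some irreducible summand $V$ of $N$. Over the field $E=\End_R(V)$, the module $V$ is absolutely irreducible. So $\dim_EV$ is a power of $r$, and it is not $1$. The center of $\bar R$ is a nontrivial $r$-subgroup of $E^*$, so $|E|>r$. Thus $|V|>r^r$, a contradiction.
\end{proof}

\begin{note}{Notation} \underline{$\mathbf G,\ W,\ \nu,\ Q$}

Let $S$ be a finite simple group of Lie type in characteristic $\ell$. We count the Tits group among the sporadic groups. Write $S=O^{\ell'}(\mathbf G^F)$, where $\mathbf G$ is a simple algebraic group of adjoint type and $F$ is a Steinberg endomorphism.

$W$ is the Weyl group of $\mathbf G$, and $\nu$ is the number of positive roots.

$Q$ is defined by $|S|_\ell=Q^\nu$. It is a power of $\ell$, except that for the Suzuki and Ree groups it is an odd power of $\sqrt\ell$.
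\end{note}

We recall three facts. For (1) and (2) see \cite[Chapter 2]{GLS}.
\begin{enumerate}
\item $|S|\ge Q^{2\nu}$, since two opposite Sylow $\ell$-subgroups meet trivially. By the order formulas, each prime divisor $r\ne\ell$ of $|S|$ divides $Q^e-1$ for some $1\le e\le2\nu$. For the Suzuki and Ree groups we can take $e$ even.
\item $|\Out(S)|=dtg$, where the factors count diagonal, field and graph automorphisms. Here $d$ divides $|W|$, $g$ divides $6$, and the field automorphisms form a cyclic group. If a prime $r>3$ divides $t$, then $Q$ is the $r$-th power of an integer. For the Suzuki and Ree groups, read $Q^2$ instead of $Q$.
\item For a prime $r\ne\ell$, every finite $r$-subgroup of $\mathbf G$ normalizes a maximal torus \cite[II.5.16]{SS}. If $r\nmid|W|$, it therefore lies in that torus.
\end{enumerate}
Note also that if a prime $r>7$ divides $|W|$, then the root system is classical of rank at least $r-1$, and so $\nu\ge r(r-1)/2$.

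\begin{stat}{Lemma III.2}
Let $r\ge37$ be a prime. Let $N=S^m$, where $S$ is a nonabelian finite simple group, and let $|N|<r^r$. If $\Aut(N)$ has a nonabelian $r$-subgroup, then $S$ is of Lie type in characteristic $r$.
\end{stat}

\begin{proof}
We have $\Aut(N)=\Aut(S)\wr\Sym(m)$. A symmetric group of degree less than $r^2$ has abelian Sylow $r$-subgroups, and $m<r^2$. So $r$ divides $|\Aut(S)|$. Then $|S|>r$, and hence $m<r$. It follows that $\Aut(S)$ has a nonabelian Sylow $r$-subgroup.

We use the classification. An alternating group of order less than $r^r$ has degree less than $r^2$. If $S$ is sporadic, then $r^2\nmid|\Aut(S)|$. So $S$ is of Lie type. Assume that its characteristic is not $r$.

By (1), $Q^{2\nu}<r^r$. Since $Q^2\ge2$ and $2^{(r-1)/2}>r$, we get $\nu<r(r-1)/2$. Thus $r\nmid|W|$. By (3), the Sylow $r$-subgroups of $S$ are abelian. By (2), those of $\Out(S)$ are cyclic. So $r$ must divide both $|S|$ and $t$.

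By (1) and (2) there are $e\le2\nu$ and an integer $u>1$ such that $Q^e=u^r\equiv1\pmod r$. By Fermat's theorem, $u\equiv1\pmod r$, so $u>r$. Then $Q^{2\nu}\ge u^r>r^r$, a contradiction.
\end{proof}

\chap{CHAPTER IV.\quad Coupled Pairs in Groups of Lie Type}

\subh{\S1. Coupled Lie algebras}

We call two finite subalgebras $\fa,\fb$ of a Lie algebra \emph{coupled} if there is a random pair $(x,y)\in\fa\times\fb$ with uniform components and $[x,y]=0$.

Recall that a nonzero polynomial of degree $d$ over $\F_r$ vanishes on a proportion at most $d/r$ of the points. The Claim in the next proof is the familiar argument of Flanders \cite{F} on spaces of matrices of bounded rank.

\begin{stat}{Lemma IV.1}
Let $\fa,\fb$ be coupled subalgebras of a Lie algebra over $\F_r$, each of dimension at most $k$, where $r\ge k+3$ is prime. Let $D$ be the span of all $[x,y]$ with $x\in\fa$ and $y\in\fb$. Then $[\fa,D]\subseteq D$ and $[\fb,D]\subseteq D$.
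\end{stat}

\begin{proof}
Let $\rho\le k$ be the largest value of $\dim[\fa,y]$ for $y\in\fb$. Call $y$ \emph{regular} if it attains this value. A suitable minor is a nonzero polynomial of degree $\rho$ in $y$. So a proportion at least $1-k/r>2/r$ of the elements of $\fb$ are regular.

\smallskip
\noindent\textit{Claim.} If $y$ is regular, $x\in\fa$ and $[x,y]=0$, then $[x,\fb]\subseteq[\fa,y]$.

\smallskip
\noindent\textit{Proof of the Claim.} Suppose that $[x,y']\notin[\fa,y]$ for some $y'\in\fb$. Let $[x_1,y],\dots,[x_\rho,y]$ be a basis of $[\fa,y]$. The vectors
$$[x_1,y+ty'],\ \dots,\ [x_\rho,y+ty'],\ [x,y']$$
are independent for $t=0$, and hence for all but at most $\rho$ values of $t$. Choose $t\ne0$ for which they are independent. Since $[x,y+ty']=t[x,y']$, we get $\dim[\fa,y+ty']>\rho$. This is impossible, and the Claim is proved.

\smallskip
For $x$ and $y$ as in the Claim, the Jacobi identity gives
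$$[x,[x,\fb]]\subseteq[x,[\fa,y]]=[[x,\fa],y]\subseteq D.$$
By the coupling, this holds for a proportion greater than $2/r$ of all $x\in\fa$. For fixed $y'\in\fb$, the class of $[x,[x,y']]$ modulo $D$ is a quadratic function of $x$. So it vanishes identically. Polarizing, we get
$$[x,[x',y']]+[x',[x,y']]\in D\qquad(x,x'\in\fa).$$
The difference of these two terms is $[[x,x'],y']$, which also lies in $D$. Since $r$ is odd, $[\fa,D]\subseteq D$. The other inclusion is symmetric.
\end{proof}

\subh{\S2. Logarithms}

Let $S$ be simple of Lie type in characteristic $r$, where $r>\max(7,4\nu)$. Let $\fg$ be the Lie algebra of $\mathbf G$ over $\overline{\F}_r$. We regard $S$ as a group of automorphisms of $\fg$. For such $r$ the following facts hold.
\begin{enumerate}
\item[(4)] $\fg$ is simple, and its Killing form $\kappa$ is nondegenerate. Consequently every derivation of $\fg$ is inner. (See \cite[Chapters I, II]{Se}.)
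\item[(5)] $\fg$ is an irreducible $S$-module. Indeed, it is an irreducible $\mathbf G$-module with restricted highest weight, and such a module stays irreducible under $S$ by Steinberg's theorem \cite{St}.
\end{enumerate}
We also use the Lazard correspondence \cite{L}, in the following form.
\begin{enumerate}
\item[(6)] Let $J$ be an associative $\F_r$-algebra with $J^r=0$. Then the truncated series $\log$ and $\exp$ are inverse bijections between $1+J$ and $J$, and $\log$ maps subgroups onto Lie subalgebras.
\end{enumerate}
Passing from unipotent elements to their logarithms in large characteristic is a method of Nori \cite{N}.

\begin{stat}{Lemma IV.2}
Let $A$ be an $r$-subgroup of $S$. For each $a\in A$ there is a unique $x_a\in\fg$ with $\log a=\ad x_a$. The map $a\mapsto x_a$ is a bijection of $A$ onto a nilpotent Lie $\F_r$-subalgebra of $\fg$. An element of $S$ commutes with $a$ if and only if it fixes $x_a$.
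\end{stat}

\begin{proof}
The group $A$ lies in the unipotent radical of a Borel subgroup. So it acts trivially on the factors of the filtration of $\fg$ by the height of roots, which has at most $2\nu+1$ factors. Thus $A\subseteq1+J$ for an algebra $J$ of endomorphisms of $\fg$ with $J^{2\nu+1}=0$.

The operator $a^t=\sum_{i\le2\nu}\binom ti(a-1)^i$ is a polynomial in $t$, and its linear coefficient is $\log a$. The identity $a^t[u,v]=[a^tu,a^tv]$ has degree at most $4\nu<r$ in $t$, and it holds for all $t\in\F_r$. So it holds identically, and its linear term says that $\log a$ is a derivation. The first two assertions now follow from (4) and (6).

Finally, $a$ and $\ad x_a$ are polynomials in each other, and $b(\ad x_a)b^{-1}=\ad(bx_a)$ for $b\in S$. This gives the last assertion.
\end{proof}

\begin{stat}{Proposition IV.3}
Let $k\ge3$, and let $r,s>4k^2$ be primes. Let $S$ be simple of Lie type in characteristic $r$, with $\nu\le k^2$. Let $A,B$ be coupled subgroups of $S$, of orders dividing $r^k$ and $s^k$ respectively. Then $\la A,B\ra\ne S$.
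\end{stat}

\begin{proof}
Assume that $\la A,B\ra=S$. Since $S$ is not nilpotent, $[A,B]\ne1$.

\smallskip
\noindent\textit{Case 1.} $s\ne r$.

We have $s\nmid|W|$, so by (3) the group $B$ lies in a maximal torus. Call $b\in B$ \emph{generic} if $\alpha(b)\ne1$ for every root $\alpha$ of this torus which is nontrivial on $B$. The elements that are not generic lie in at most $\nu$ proper subgroups of $B$. So a proportion at least $1-\nu/s>3/4$ of the elements are generic.

A generic $b$ has the same fixed vectors in $\fg$ as the whole of $B$. By Lemma IV.2, an element of $A$ which commutes with a generic $b$ centralizes $B$. By the coupling, $|C_A(B)|>\frac34|A|$. Thus $[A,B]=1$, a contradiction.

\smallskip
\noindent\textit{Case 2.} $s=r$.

Let $\fa,\fb$ be the Lie algebras attached to $A,B$ by Lemma IV.2. They have dimension at most $k$ over $\F_r$. Elements $a\in A$ and $b\in B$ commute if and only if $[x_a,x_b]=0$. So $\fa,\fb$ are coupled, and the space $D$ of Lemma IV.1 is not zero. By that lemma, $D$ is stable under $\ad\fa$ and $\ad\fb$. It is therefore stable under $A$ and $B$, and so under $S$. By (5), $D$ spans $\fg$ over $\overline{\F}_r$.

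Let $z\ne0$ be a central element of the nilpotent algebra $\fa$. For $x\in\fa$ and $y\in\fb$,
$$\kappa(z,[x,y])=\kappa([z,x],y)=0 .$$
So $z$ is orthogonal to $\fg$, which contradicts (4).
\end{proof}

\chap{CHAPTER V.\quad Pairs of Prime Power Order}

\subh{\S1. Nilpotency}

\begin{stat}{Proposition V.1}
Let $k\ge1$, and let $p,q>4k^2$ be primes. Let $A,B$ be coupled subgroups of orders dividing $p^k$ and $q^k$ respectively. Then $X=\la A,B\ra$ is nilpotent.
\end{stat}

\begin{proof}
We have $p,q\ge k+3$. If $k\le2$, then $A$ and $B$ are abelian and Proposition II.4 applies. Let $k\ge3$. We may assume that $p\le q$ and, by Lemma 0.3, that $q\le p^k$. By Corollary I.5,
\begin{equation}
|X:B|<p^{k(k+1)/2+1}\qquad\text{and}\qquad|X|<p^{2k^2}<p^p.\tag{V.1}
\end{equation}

Suppose that $X$ is not nilpotent. We replace it by a quotient which is not nilpotent, but whose proper quotients are all nilpotent. The hypotheses and (V.1) remain valid. Now $X$ has a unique minimal normal subgroup $N$, since otherwise it would embed in a product of two nilpotent groups. By Proposition II.4, $A$ and $B$ are not both abelian. So $X$ has a nonabelian $r$-subgroup for some $r\in\{p,q\}$. By (V.1), $|N|<r^r$.

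\smallskip
\noindent\textit{Case 1.} $N$ is an elementary abelian $\ell$-group.

The group $X/N$ is nilpotent and $X$ is not, so $N$ is not contained in the Frattini subgroup. A maximal subgroup $P$ not containing $N$ is a complement to $N$. The subgroup $C_P(N)$ is normal in $X$, and hence trivial. So the nilpotent group $P$ acts faithfully and irreducibly on $N$, and therefore $\ell\nmid|P|$. Thus the Sylow $\ell$-subgroup of $X$ is abelian, and $r\ne\ell$. Then $P$ has a nonabelian $r$-subgroup, contrary to Lemma III.1.

\smallskip
\noindent\textit{Case 2.} $N=S^m$, where $S$ is nonabelian simple.

Here $C_X(N)=1$, so $X\subseteq\Aut(N)$. By Lemma III.2, $S$ is of Lie type in characteristic $r$. From $p^m\le|S|^m<p^p$ we get $m<p$. So $A$ and $B$ act trivially on the set of $m$ factors. Since $X$ is transitive on this set, $m=1$.

Write $Q=r^c$. By (V.1),
$$r^{c\nu}=|S|_r\le|B|_r\,|X:B|<r^{k(k+3)/2+1}.$$
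Thus $c\nu\le k(k+3)/2\le k^2<p/4$. By fact (2) of Chapter III, every prime divisor of $|\Out(S)|$ is then less than $p$. Hence $A$ and $B$ lie in $S$, and $X=S$. This contradicts Proposition IV.3, applied to $(A,B)$ if $r=p$ and to $(B,A)$ if $r=q$.
\end{proof}

\subh{\S2. An abelian pair of class 3}

We now show that Proposition II.5 is false without a restriction on the rank.

\begin{note}{Notation}
$F=\F_{243}$, and $\Tr$ is the trace from $F$ to $\F_3$.

$x*y=xy^9+x^9y+(xy)^{27}$.

$T(x,y,z)=\Tr((x*y)z)=\Tr(x^9yz+xy^9z+xyz^9)$.
\end{note}

The symmetric trilinear form $T$ goes back to Ward \cite{W}. Gow \cite{Go} discusses it as a space of symmetric forms of constant rank $4$. So the next lemma is known, and we verify it for completeness.

\begin{stat}{Lemma V.2}
For $y\ne0$, the kernel of $x\mapsto x*y$ has dimension $1$ over $\F_3$.
\end{stat}

\begin{proof}
Put $y_i=y^{9^i}$, with indices modulo $5$. Then $y_i^3=y_{i+3}$. After extending scalars to $F$, the kernel is given by the five equations
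\begin{equation}
y_{i-1}\xi_{i-1}+y_{i+1}\xi_i+y_i\xi_{i+1}=0.\tag{$\mathrm E_i$}
\end{equation}
Their determinant is
$$3y_0y_1y_2y_3y_4+\sum_iy_i^3y_{i+2}^2-\sum_iy_i^3y_{i+3}y_{i+4}=\sum_iy_{i+2}^2y_{i+3}-\sum_iy_{i+3}^2y_{i+4}=0 .$$

If the kernel had dimension at least $2$, there would be a nonzero solution with $\xi_0=0$. Then $(\mathrm E_0)$, $(\mathrm E_1)$, $(\mathrm E_4)$ give
$$\xi_4=-y_0\xi_1/y_4,\qquad\xi_2=-y_2\xi_1/y_1,\qquad\xi_3=y_0^2\xi_1/(y_3y_4).$$
So $\xi_1\ne0$, and $(\mathrm E_2)$ becomes $y^9-y^{75}+y^{53}=0$. For $\zeta=y^{22}$ this says $\zeta^3=\zeta^2+1$, so $\zeta\ne1$. But $\zeta^{11}=1$, and a primitive $11$-th root of unity has degree $5$ over $\F_3$. This is a contradiction.
\end{proof}

\begin{stat}{Proposition V.3}
Let $H,K$ be elementary abelian of order $3^k$, with $k\ge5$. For a suitable $f$, the group $G(H,K;f)$ has a quotient of class exactly $3$.
\end{stat}

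\begin{proof}
Let $H=K=F$ first. By Lemma V.2, the symmetric relation $x*y=0$ defines a permutation of the $121$ subgroups of order $3$. So there is a bijection $f:F\to F$ with $f(0)=0$ and $x*f(x)=0$.

Let $H$ and $K$ act on $F\times\F_3$ by
$$a_x:(u,t)\mapsto(u+x,t),\qquad b_y:(u,t)\mapsto(u,t+T(u,u,y)).$$
We have
$$T(u+x,u+x,y)-T(u,u,y)=\Tr\bigl((x*y)(2u+x)\bigr).$$
So $a_x$ commutes with $b_{f(x)}$, and $G(H,K;f)$ acts. Commutators in the image fix $u$ and add to $t$ an affine function of $u$. Commutators of weight $3$ add a constant, and so they are central. For $[[a_x,b_y],a_z]$ this constant is $\pm2T(x,y,z)$, which is not always zero.

For $k>5$, take $H=K=F\times\F_3^{k-5}$ and the bijection $f\times\mathrm{id}$, and let the second factors act trivially.
\end{proof}

\chap{CHAPTER VI.\quad Main Results and Remaining Cases}

\subh{\S1. Main results}

In this section $H$ and $K$ are groups of order $n>1$, $f:H\to K$ is any bijection with $f(1)=1$, and $G=G(H,K;f)$.

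\begin{stat}{Theorem VI.1}
Let $H$ and $K$ be nilpotent. Suppose that every prime divisor of $n$ is greater than $4k^2$ and occurs in $n$ with exponent at most $k$. Then $G$ is nilpotent.

In particular, for each $k$ the conjecture of Oliveira and Sidki holds for all groups of order $p^k$, with the possible exception of finitely many primes $p$.
\end{stat}

\begin{proof}
Lemma 0.1, Proposition V.1 and Lemma 0.2.
\end{proof}

\begin{stat}{Theorem VI.2}
Let $H$ and $K$ be arbitrary groups of odd order $n$, and let $p$ be the least prime divisor of $n$. Then
$$|G|\le n\prod_{j=0}^\infty\Bigl(1+\frac{n-1}{(p-1)^j}\Bigr).$$
\end{stat}

\begin{proof}
Lemma 0.1 and Proposition I.4.
\end{proof}

\begin{stat}{Corollary VI.3}
Let $n=p^k$, where $k\ge3$ and $p>4k^2$. The largest order of $G$, over all $H$, $K$ and $f$, is exactly $p^{k(k+3)/2}$.
\end{stat}

\begin{proof}
By Theorem VI.1, $G$ is a $p$-group. By Corollary I.5, $|G|<3p^{k(k+3)/2}$. This gives the upper bound.

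It is attained by Sidki's group $\chi(V)=G(V,V;\mathrm{id})$, where $V=\F_p^k$. Indeed, $\chi(V)$ maps onto the group $V\times V\times\Lambda^2V$ with product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+x\wedge y'),$$
and this group has order $p^{k(k+3)/2}$.
\end{proof}

\begin{stat}{Theorem VI.4}
Let $H$ and $K$ be abelian. Then $G$ is nilpotent of class at most $2$ in each of the following cases:
\begin{enumerate}
\item[(i)] $H$ and $K$ are each generated by $k$ elements, and every prime divisor of $n$ is at least $k+3$;
\item[(ii)] $H$ and $K$ are elementary abelian of order $p^k$, where $p$ is odd and $k\le p$.
\end{enumerate}
For elementary abelian groups of order $3^k$, $k\ge5$, the class bound fails for some $f$.
\end{stat}

\begin{proof}
Part (i) follows from Lemma 0.1, Proposition II.4 and Lemma 0.2. Part (ii) is Proposition II.5. The last statement is Proposition V.3.
\end{proof}

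\begin{note}{Remark}
Theorems VI.2 and VI.4 do not depend on the classification of finite simple groups.
\end{note}

\subh{\S2. Earlier results}

For comparison we state the closest earlier theorems.

\begin{stat}{Theorem (Sidki \cite{S})}
$|G|\le ne^{n-1}$. If $f$ is an isomorphism and $H$ is nilpotent, then $G$ is nilpotent.
\end{stat}

Sidki's bound holds for every $n$, and also for more general permutability relations. For odd $n$, the bound of Theorem VI.2 is $n^{O(\log n)}$, and the groups $\chi(\F_3^k)$ show that this order of growth is correct. The second statement was extended to finitely generated nilpotent groups in \cite{GRS}.

\begin{stat}{Theorem (Oliveira and Sidki \cite{OS})}
If $H$ and $K$ are abelian, then $G/G''$ is nilpotent of class at most $n$. If they are elementary abelian of order $8$ or $16$, then $G$ is a $2$-group. If they are elementary abelian of order $27$, then $G$ is a $3$-group of class at most $2$.
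\end{stat}

The last statement was obtained by computer from $252$ cases. It is the case $p=k=3$ of Theorem VI.4(ii).

\subh{\S3. What remains open}

The contraction factor in Lemma I.3 is $1/(p-1)$, so Chapter I gives nothing for $p=2$. For odd $p$ and large $k$, the bound of Proposition I.4 exceeds $p^p$, and Chapter III no longer applies. We do not know whether the conjecture holds in general in these ranges. Proposition V.3 is not a counterexample to it, since the quotient constructed there is a $3$-group.

\end{document}
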